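\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\NS{\operatorname{NS}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\ch{\operatorname{ch}}
\newcommand\cw{{\mathcal W}}
\newcommand\cp{{\mathcal P}}
\newcommand\cm{{\mathcal M}}
\newcommand\co{{\mathcal O}}
\newcommand\ce{{\mathcal E}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{On the stability of Picard bundles over Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a covering $Y\to X$ of smooth complex projective curves with
$g_X\geq 2$, and any line bundle $L$ on $Y$ of degree greater than $2g_Y-2$.
We show that the Picard bundle of $L$ is slope stable on the Prym variety,
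except possibly when $Y$ is hyperelliptic and the covering is double with at
most two branch points. For those coverings we determine exactly which $L$
give a stable bundle. The bound on the degree cannot be lowered in general.
We also prove that the Picard bundle is stable on every abelian subvariety of
$J(Y)$ of dimension at least $\frac{9}{17}(g_Y+1)$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth irreducible complex projective curve $Y$ of genus $g\geq 2$ and
a line bundle $L$ on it of degree $d>2g-2$. As $\alpha$ runs through the
Jacobian $J(Y)$, the spaces $H^0(Y,L\otimes\alpha)$ form a vector bundle
$\cw$, the Picard bundle. Given an abelian subvariety $A\subset J(Y)$, we
write $\cw_A$ and $\theta_A$ for the restrictions of $\cw$ and of the theta
class. Stability of $\cw_A$ always means slope stability with respect to
$\theta_A$.

On the whole Jacobian, stability is due to Kempf \cite{Ke} for $d=2g-1$ and
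to Ein and Lazarsfeld \cite{EL} for $d\geq 2g$. Brambila-Paz,
G\'omez-Gonz\'alez and Pioli \cite{BGP} took up the case of the Prym variety
$P$ of a covering $\pi\colon Y\to X$ of degree $n\geq2$ with $g_X\geq 2$. They
showed that $\cw_P$ is simple when the Abel-Prym map is birational onto its
image. They studied stability only for a few special coverings, for which
$P$ comes from the Jacobian of another quotient of $Y$. Their application to
moduli spaces of bundles with fixed determinant has since been strengthened
from simplicity to stability by Biswas, Brambila-Paz, G\'omez and Newstead
\cite{BBGN}, using Hecke correspondences. Later work on Picard bundles
includes \cite{HP} and \cite{BBN}, and Du and Sun \cite{DS} have treated
pull-backs to the curve in large degree. We know of no later result on the
stability of $\cw_P$.

In this paper we settle that question for every such covering and every $L$
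(see Theorem \ref{th:main}). Call $\pi$ \emph{exceptional} if $n=2$, $Y$ is
hyperelliptic and $\pi$ has at most two branch points. We prove that
\emph{if $\pi$ is not exceptional, then $\cw_P$ is stable for all $L$ of
degree $d>2g-2$}. If $\pi$ is exceptional, then $P$ is the Jacobian of a
second double quotient $\nu\colon Y\to Z$, and $\cw_P$ is stable if and only
if $\nu_*L$ is. This condition does fail for some $L$, so a statement in
\cite{BGP} needs a correction (Remark \ref{rem:split}). The theorem does not
extend to $d=2g-2$ (Remark \ref{rem:sharp}).

The result rests on an inequality for the first Chern class of any subsheaf
of $\cw_A$, valid for every abelian subvariety $A$ (Proposition
\ref{prop:key}). To the subsheaf we attach a Wronskian divisor depending on
$g-\dim A+1$ points of $Y$. This is just enough points for them to move while
a weighted sum stays constant in $J(Y)/A$, and the degree of the divisor in
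these directions gives the inequality. It follows that $\cw_A$ is stable for
all $d>2g-2$ if $\dim A\geq\frac9{17}(g+1)$, and for $d$ above an explicit
bound if $\dim A\geq\frac g2+1$ (Theorem \ref{th:sub}). There are unstable
examples with $\dim A=\frac g2$. We do not know whether $\dim A>\frac g2$
suffices for all $d>2g-2$. For the Prym varieties outside the first range,
among them those of all \'etale double coverings, we combine the inequality
with an integrality argument. One family of Prym surfaces is handled by the
Fourier-Mukai transform.

Several ingredients have classical models. The class of the Wronskian divisor
is a calculation of de Jonqui\`eres type \cite[Chapter VIII]{ACGH}, and
bounds for effective classes on symmetric products go back to Kouvidakis
\cite{Ko}. Evaluation of a subsheaf at points of the curve is also used in
\cite{BBGN}. Lemma \ref{lem:arith} is an elementary estimate of the kind used
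for traces of totally positive algebraic integers \cite{Si}. The combination
of the Fourier-Mukai transform with Bogomolov's inequality on abelian
surfaces is familiar from the work of Yoshioka \cite{Yo}.

\section{Prym varieties}\label{sec:one}

Write $(J,\Theta)$ for the polarized Jacobian of $Y$. Choose $y_0\in Y$ and
let $\cp$ be the Poincar\'e bundle on $Y\times J$ which is trivial on
$\{y_0\}\times J$. For a non-zero abelian subvariety $A\subset J$ we put
$$m=\dim A,\qquad l=g-m+1 .$$
Thus $m\geq l$ if and only if $2m>g$. We use the following facts from
\cite{BL}. The kernel $K(\theta_A)$ of $\phi_{\theta_A}\colon A\to\widehat A$
has order $\chi(\theta_A)^2$ and equals $A\cap A'$, where $A'$ is the
complementary abelian subvariety. The class $\theta_A$ is divisible by $k$ in
$\NS(A)$ if and only if $A[k]\subset K(\theta_A)$. As $A[k]$ cannot lie in an
abelian variety of smaller dimension for $k\geq2$, it follows that
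\begin{equation}\label{eq:prim}
\theta_A \text{ is primitive in }\NS(A)\text{ whenever } m\geq l .
\end{equation}

The \emph{eigenvalues} $\lambda_1,\dots,\lambda_m$ of a class $\eta\in\NS(A)$
are those of its Hermitian form with respect to that of $\theta_A$. They
satisfy $\sum\lambda_\mu=m\,\eta\,\theta_A^{m-1}/\theta_A^m$. They are
non-negative if $\eta$ is effective, and they are all positive exactly when
$\eta$ is ample.

Throughout, $\pi\colon Y\to X$ is a covering of degree $n\geq2$ of a smooth
curve of genus $g_X\geq2$, and $R$ is the degree of its ramification divisor.
The Prym variety $P$ is the identity component of $\ker\Nm_\pi$, and its
complement is $\pi^*J(X)$. For $A=P$ we have $l=g_X+1$ and, by the
Riemann-Hurwitz formula,
\begin{equation}\label{eq:RH}
m-l=(n-2)(g_X-1)+R/2-2 .
\end{equation}
If $n=2$ and $R\leq2$, then $\theta_P$ is twice a principal polarization
\cite{Mum}. In general $\Nm_\pi\circ\pi^*=n$ gives $K(\theta_P)\subset P[n]$.
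Hence for $\eta\in\NS(P)$ the map $n\phi_{\theta_P}^{-1}\phi_\eta$ is an
endomorphism of $P$. Its differential is diagonalizable, and its eigenvalues
$z_\mu=n\lambda_\mu$ are algebraic integers. The polynomial
$(T\theta_P-n\eta)^m/\theta_P^m$ has rational coefficients and roots $z_\mu$,
so
\begin{equation}\label{eq:int}
\prod_{\mu=1}^m(T-z_\mu)\in{\mathbb Z}[T].
\end{equation}

\begin{lemma}\label{lem:arith}
Let $z_1,\dots,z_m$ be positive real numbers satisfying \eqref{eq:int} and
let $j\geq1$ be an integer. Suppose that $t=\sum(z_\mu-j)\geq0$ and that
exactly $e\geq1$ of the $z_\mu$ differ from $j$. Then
$$Q:=\sum_\mu\frac{(z_\mu-j)^2}{z_\mu}\ \geq\ \frac{\max(e,t)^2}{ej+t}\ \geq\
\frac{t}{j+1}.$$
\end{lemma}

\begin{proof}
Discard the $z_\mu$ equal to $j$. The others have sum $ej+t$, and
$\prod(z_\mu-j)$ is a non-zero integer. Applying the inequality of arithmetic
and geometric means twice, we get $Q\geq e(\prod z_\mu)^{-1/e}\geq
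e^2/(ej+t)$. The Cauchy-Schwarz inequality gives $Q\geq t^2/(ej+t)$. Finally
$ej+t\leq(j+1)\max(e,t)$.
\end{proof}

For $y\in Y$ let $\cp_y$ be the restriction of $\cp$ to $\{y\}\times A$. By
the \emph{Abel-Prym map} of $A$ we mean
$$\rho_A\colon Y\to\widehat A,\qquad y\mapsto\cp_y .$$
The maps of that name in \cite{BGP} are composites of $\rho_P$ with
isogenies. Let $Z$ be the normalization of $\rho_A(Y)$ and $\nu\colon Y\to Z$
the induced covering.

\begin{lemma}\label{lem:div}
The class $\theta_A$ is divisible by $\deg\nu$. If the quotient is a
principal polarization, then $\nu^*$ is an isomorphism from $J(Z)$ onto $A$,
under which $\theta_A=(\deg\nu)\Theta_Z$.
\end{lemma}

\begin{proof}
The map $\rho_A^*\colon A=\Pic^0(\widehat A)\to J$ is the inclusion, and it
factors through $\nu^*\colon J(Z)\to J$. So $A$ embeds in $J(Z)$ and
$\theta_A=(\deg\nu)\Theta_Z|_A$. If $\Theta_Z|_A$ is principal, then $A$ is a
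direct factor of the polarized variety $J(Z)$, which is indecomposable.
\end{proof}

The next result is a version for $\rho_P$ of \cite[Theorem 1.2]{BGP}. For
double coverings with $R\leq2$ it is classical \cite[\S12.5]{BL}.

\begin{thm}\label{th:bir}
The map $\rho_P$ fails to be birational onto its image if and only if $\pi$
is exceptional. In that case $\deg\nu=2$ and $\nu^*$ identifies
$(J(Z),2\Theta_Z)$ with $(P,\theta_P)$.
\end{thm}

\begin{proof}
Suppose that $\deg\nu\geq2$. By Lemma \ref{lem:div} and \eqref{eq:prim} we
have $m<l$. By \eqref{eq:RH}, either $n=2$ and $R\leq2$, or
$(n,g_X,R)=(3,2,0)$. Since $P[\deg\nu]\subset K(\theta_P)\subset P[n]$ and $n$
is prime, $\deg\nu=n$ and $\theta_P/n$ is principal. Hence $\nu^*$ is
injective with image $P$.

If $n=2$, let $\iota$ and $\iota'$ be the involutions of $\pi$ and $\nu$. They
act with opposite signs on $P$, and also on its complement. So $\iota\iota'$
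acts on $J$ as $-1$, and $Y$ is hyperelliptic.

If $n=3$, then $g=4$ and $g_X=g_Z=2$, so $\nu$ is \'etale. Since
$\Nm_\pi\circ\nu^*=0$, the divisors $\pi_*\nu^*z$ with $z\in Z$ belong to one
complete linear system of degree $3$ on $X$, which is a pencil. It has no
base point, because a given point of $X$ lies on $\pi_*\nu^*z$ for at most
three $z$. We obtain maps $f\colon X\to{\mathbb P}^1$ and $h\colon
Z\to{\mathbb P}^1$ with $f^*(h(z))=\pi_*\nu^*z$, and $Y$ is the normalization
of their fibre product. As $\pi$ and $\nu$ are \'etale, the ramification index
of $f$ at $x$ equals that of $h$ at $z$ whenever $f(x)=h(z)$. So the index is
constant on each fibre of $f$, and the monodromy group of $f$ is generated by
$3$-cycles. Then $f$ is cyclic, and so is its base change $\nu$. But
pull-back by a non-trivial cyclic \'etale covering is not injective. This
case is therefore impossible.

Conversely, let $\pi$ be exceptional. Let $q\colon Y\to Z'$ be the quotient by
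the product of $\iota$ and the hyperelliptic involution. This product acts as
$1$ on $P$ and as $-1$ on its complement, so $P=q^*J(Z')$. By Riemann-Hurwitz,
$q$ has $4-R>0$ branch points, so $q^*$ is injective. Thus $\cp|_{Y\times P}$
is pulled back from $Z'\times J(Z')$, and $\rho_P$ factors through $q$.
\end{proof}

\section{Subsheaves and restrictions of Picard bundles}\label{sec:two}

The Picard bundle $\cw=p_{2*}(p_1^*L\otimes\cp)$ has rank
$$N=d+1-g\geq g$$
and first Chern class $-\Theta$ \cite[Chapter VII]{ACGH}. In this section $A$
is any non-zero abelian subvariety of $J$ and $F\subset\cw_A$ is any non-zero
subsheaf. We put
$$r=\operatorname{rk}F,\qquad s=N-r,\qquad \eta=-c_1(F),$$
and we write $\lambda_1,\dots,\lambda_m$ for the eigenvalues of $\eta$. At a
general $\alpha\in A$ the fibre of $F$ is an $r$-dimensional subspace
$V_\alpha\subset H^0(Y,L\otimes\alpha)$.

For forms of type $(1,0)$ we use the notation
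$$|u|^2=\sqrt{-1}\,u\wedge\bar u,\qquad
(u,v)=\sqrt{-1}\,(u\wedge\bar v+v\wedge\bar u).$$
Choose a basis $\psi_1,\dots,\psi_g$ of the holomorphic $1$-forms on $J$ such
that
$$\Theta=\sum_{\mu\leq g}|\psi_\mu|^2,\qquad \psi_\mu|_A=0\ \text{ for }\mu>m,
\qquad \eta=\sum_{\mu\leq m}\lambda_\mu|\psi_\mu|^2 .$$
The pull-backs $\omega_\mu$ of the $\psi_\mu$ by the Abel-Jacobi map are
orthonormal for the product $\sqrt{-1}\int_Y\omega\wedge\bar\omega'$. On a
power of $Y$, let $\omega_\mu^i$ be the pull-back of $\omega_\mu$ from the
$i$-th factor, $\sigma_i$ that of a volume form of total mass $1$, and
$\Delta_{ij}$ the diagonal $y_i=y_j$. In cohomology we have the standard
formulas
\begin{equation}\label{eq:classes}
c_1(\cp)=-\sum_{\mu\leq g}(\omega_\mu,\psi_\mu),\qquad
[\Delta_{ij}]=\sigma_i+\sigma_j-\sum_{\mu\leq g}(\omega^i_\mu,\omega^j_\mu).
\end{equation}

Let $a_1,\dots,a_h$ be non-negative integers with sum $r$. On $Y^h\times A$
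consider the bundle $\ce$ of rank $r$ whose fibre at $(y_1,\dots,y_h,\alpha)$
is the space of sections of $L\otimes\alpha$ over the subscheme $\sum a_iy_i$.
Restriction of sections gives a map from the pull-back of $F$ to $\ce$. Its
determinant is defined outside codimension $2$, and so extends to a section
of $\det\ce\otimes(\det F)^{-1}$.

\begin{lemma}\label{lem:wron}
This section is non-zero. If $u_\mu=\sum_ia_i\omega^i_\mu$, its divisor $D$
has class
$$[D]=s\sum_ia_i\sigma_i+\sum_{\mu\leq g}|u_\mu|^2+
\sum_{\mu\leq m}\bigl(\lambda_\mu|\psi_\mu|^2-(u_\mu,\psi_\mu)\bigr).$$
\end{lemma}

\begin{proof}
In characteristic zero, a $k$-dimensional space of sections of a line bundle
has vanishing orders $0,\dots,k-1$ at a general point. Choosing
$y_1,\dots,y_h$ general, one after another, we find that no non-zero element
of $V_\alpha$ vanishes on $\sum a_iy_i$. This proves the first assertion.

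Filter $\ce$ by adding the points of $\sum a_iy_i$ one at a time. The
successive quotients are
$$(L\otimes K_Y^{k}\otimes\cp)_i\otimes
\co\Bigl(-\sum_{j<i}a_j\Delta_{ij}\Bigr),\qquad 0\leq k<a_i,$$
where the subscript denotes pull-back from the $i$-th copy of $Y\times A$.
Hence
$$c_1(\ce)=\sum_ia_i\bigl(d+(a_i-1)(g-1)\bigr)\sigma_i
-\sum_{\mu\leq m}(u_\mu,\psi_\mu)-\sum_{i<j}a_ia_j[\Delta_{ij}].$$
By \eqref{eq:classes},
$$\sum_{i<j}a_ia_j[\Delta_{ij}]
=\sum_ia_i(r-a_i+ga_i)\sigma_i-\sum_{\mu\leq g}|u_\mu|^2 .$$
So the coefficient of $\sigma_i$ becomes $a_i(d+1-g-r)=a_is$. Adding $\eta$
gives the formula.
\end{proof}

\begin{propn}\label{prop:key}
The class $\eta$ is ample. Put
$$\eps=\sum_{\mu=1}^m\Bigl(\frac1{\lambda_\mu}-1\Bigr),\qquad \kappa=l-\eps .$$
Then for all non-negative integers $a_1,\dots,a_l$ with sum $r$ and all real
numbers $w_1,\dots,w_l$,
\begin{equation}\label{eq:key}
\Bigl(\sum_{i=1}^l a_iw_i\Bigr)^2\leq\sum_{i=1}^l a_i(s+\kappa a_i)w_i^2 .
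\end{equation}
\end{propn}

\begin{proof}
By continuity we may assume that no $w_i$ is zero. Take $h=l$ in Lemma
\ref{lem:wron}, so that $\dim D=g$. For real numbers $t_1,\dots,t_m$ put
$$v_\mu=\sum_iw_i^{-1}\omega_\mu^i,\qquad
\Lambda=\bigwedge_{\mu>m}|v_\mu|^2,\qquad
\Omega=\Lambda\wedge\bigwedge_{\mu\leq m}|\psi_\mu-t_\mu u_\mu|^2 .$$
The $(g,g)$-form $\Omega$ is closed, and is non-negative on every complex
submanifold of dimension $g$. So $\int[D]\wedge\Omega\geq0$.

The form $\psi_\mu-t_\mu u_\mu$ and its conjugate have zero product with
$\Omega$. In this integral we may therefore replace $\psi_\mu$ by $t_\mu
u_\mu$ in the expression for $[D]$. This turns it into the form
$$\Gamma=s\sum_ia_i\sigma_i+\sum_{\mu\leq m}q_\mu|u_\mu|^2+
\sum_{\mu>m}|u_\mu|^2,\qquad q_\mu=1-2t_\mu+\lambda_\mu t_\mu^2,$$
on $Y^l$. Since $\Gamma\wedge\Lambda$ has top degree on $Y^l$, the integral is
the product of $\int_{Y^l}\Gamma\wedge\Lambda$ and
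$\int_A\bigwedge_{\mu\leq m}|\psi_\mu|^2>0$. Thus
$\int_{Y^l}\Gamma\wedge\Lambda\geq0$.

Put $c_i=a_iw_i$, $b=\prod w_i^{-1}$ and $M=(l-1)!\,b^2$. We claim that
\begin{align*}
\int\sigma_i\wedge\Lambda&=Mw_i^2,\\
\int|u_\mu|^2\wedge\Lambda&=M\sum_ic_i^2 &&(\mu\leq m),\\
\int|u_\mu|^2\wedge\Lambda&=\frac M{l-1}\sum_{i<j}(c_i-c_j)^2 &&(\mu>m).
\end{align*}
Indeed, the monomials $\omega^1_{\mu_1}\wedge\dots\wedge\omega^h_{\mu_h}$ are
an orthonormal basis of $H^0(Y^h,K_{Y^h})$. The first integral is the squared
norm of $v_{m+1}\wedge\dots\wedge v_g$ on the product of the factors other
than the $i$-th. This form has $(l-1)!$ monomials, each with coefficient $\pm
bw_i$. The other two are the squared norm of $u_\mu\wedge
v_{m+1}\wedge\dots\wedge v_g$ on $Y^l$. If $\mu\leq m$, there are $(l-1)!$
monomials with the index $\mu$ in position $i$, each with coefficient $\pm
bc_i$. If $\mu>m$, the index $\mu$ occurs twice. There are then $(l-2)!$
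monomials with $\mu$ in positions $i$ and $j$, each with coefficient $\pm
b(c_i-c_j)$. This proves the claim.

There are $l-1$ indices $\mu>m$, and $\sum_{i<j}(c_i-c_j)^2=l\sum
c_i^2-(\sum c_i)^2$. We conclude that
$$s\sum_ia_iw_i^2+\Bigl(l+\sum_{\mu\leq m}q_\mu\Bigr)\sum_ic_i^2\geq
\Bigl(\sum_ic_i\Bigr)^2$$
for all $t_1,\dots,t_m$. As $\sum c_i^2>0$, each $q_\mu$ is bounded below as a
function of $t_\mu$, which forces $\lambda_\mu>0$. Taking
$t_\mu=1/\lambda_\mu$ gives $\sum q_\mu=-\eps$, and \eqref{eq:key} follows.
\end{proof}

\begin{cor}\label{cor:ineq}
\begin{enumerate}
\item We have $\eps\leq l-1+s/r$.
\item Suppose that $r>s>0$ and $k=\lfloor r/l\rfloor\geq1$. Then $\kappa>0$
and
$$\eps\leq\frac sr\Bigl(l+\frac{\kappa}{4k(k+1)}\Bigr)\leq
\frac sr\Bigl(l+\frac\kappa8\Bigr).$$
\end{enumerate}
\end{cor}

\begin{proof}
Taking $(a_i)=(r,0,\dots,0)$ in \eqref{eq:key} gives $\kappa\geq1-s/r$. This
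is (1), and it shows that $\kappa>0$ in (2).

For (2) write $r=l(k+x)$ with $0\leq x<1$. Take $lx$ of the $a_i$ equal to
$k+1$ and the others equal to $k$, and take $w_i=1/(s+\kappa a_i)$. With
$p=s+\kappa k$ and $q=p+\kappa$, inequality \eqref{eq:key} says that
$$\Sigma:=\frac{l(1-x)k}{p}+\frac{lx(k+1)}{q}\leq1 .$$
The product of the two summands is at most $1/4$, so
\begin{equation}\label{eq:amgm}
\frac{l^2x(1-x)}{pq}\leq\frac1{4k(k+1)} .
\end{equation}
Now $s+r-\eps r/l=p+x\kappa=q-(1-x)\kappa$ and $kq-(k+1)p=-s$. Therefore
$$s+r-\frac{\eps r}l\ \geq\ (p+x\kappa)\Sigma\ =\
r-\frac{lx(1-x)\kappa s}{pq}.$$
Solving for $\eps$ and using \eqref{eq:amgm} gives the result.
\end{proof}

Let $\bar\lambda=\frac1m\sum\lambda_\mu$. We call $F$ \emph{destabilizing} if
$r<N$ and $\bar\lambda\leq r/N$. The bundle $\cw_A$ is stable exactly when it
has no saturated destabilizing subsheaf. For a destabilizing $F$, the
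inequality of arithmetic and harmonic means gives
\begin{equation}\label{eq:dest}
\eps\ \geq\ \eps_0:=m\Bigl(\frac1{\bar\lambda}-1\Bigr)\ \geq\ \frac{ms}r\ >0 .
\end{equation}

\begin{lemma}\label{lem:large}
If $m\geq l$ and $F$ is destabilizing, then the $\lambda_\mu$ are not all
equal, $\eps>\eps_0$, $r>s$ and $r\geq l$.
\end{lemma}

\begin{proof}
If the eigenvalues were equal, then $\eta=\bar\lambda\theta_A$ with
$0<\bar\lambda<1$, contrary to \eqref{eq:prim}. So $\eps>\eps_0$. Corollary
\ref{cor:ineq}(1) and \eqref{eq:dest} now give $(m-1)s/r<l-1\leq m-1$, whence
$s<r$. Finally $2r>N\geq g\geq2l-1$.
\end{proof}

\begin{thm}\label{th:sub}
Let $A\subset J(Y)$ be an abelian subvariety of dimension $m$, let $l=g-m+1$,
and let $L$ have degree $d>2g-2$. Then $\cw_A$ is stable in each of the
following cases:
\begin{enumerate}
\item $m\geq\frac9{17}(g+1)$, that is, $m\geq\frac98l$;
\item $m\geq\frac g2+1$ and $d\geq g-1+l+l^{3/2}$.
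\end{enumerate}
\end{thm}

\begin{proof}
In both cases $m\geq l+1$. Let $F$ be destabilizing. By Lemma
\ref{lem:large}, Corollary \ref{cor:ineq}(2) applies. Together with
\eqref{eq:dest} and $\kappa<l$, it gives
$$m<l+\frac l{4k(k+1)}\leq\frac98l .$$
This is impossible in case (1). In case (2) it gives $4k(k+1)<l$, so that
$2k+1\leq\sqrt l$. Then $N<2r<2l(k+1)\leq l+l^{3/2}$, contrary to the
hypothesis on $d$.
\end{proof}

Case (1) contains the theorems of \cite{Ke} and \cite{EL} on the Jacobian. It
also applies to the Prym variety of any covering of an elliptic curve by a
curve of genus $g\geq4$.

\section{Stability over Prym varieties}\label{sec:three}

We now take $A=P$. We keep the notation of \S\ref{sec:two} and put
$z_\mu=n\lambda_\mu$. We treat first the coverings of degree at least $3$, and
then the double coverings.

\begin{propn}\label{prop:high}
If $n\geq3$ and $(n,g_X,R)\neq(3,2,0)$, then $\cw_P$ is stable.
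\end{propn}

\begin{proof}
By \eqref{eq:RH} we have $m\geq l$ and $m\geq2l-4$. Now $l+1\geq\frac98l$ for
$l\leq8$, and $2l-4\geq\frac98l$ for $l\geq5$. So if $m>l$, Theorem
\ref{th:sub}(1) applies.

Suppose that $m=l$. Then $(n,g_X,R)$ is $(3,2,2)$, $(3,3,0)$ or $(4,2,0)$, and
$m$ is $3$, $4$ or $3$ respectively. Let $F$ be destabilizing. By Lemma
\ref{lem:large}, Corollary \ref{cor:ineq}(2) and \eqref{eq:dest},
$$\eps\leq\frac{\eps_0}m\Bigl(m+\frac{m-\eps_0}8\Bigr).$$
Subtract $\eps_0$ and multiply by $m\bar\lambda$. The result is
\begin{equation}\label{eq:S}
S:=\Bigl(\sum z_\mu\Bigr)\Bigl(\sum\frac1{z_\mu}\Bigr)-m^2\ \leq\
\frac{m^2}8\Bigl(3-2\bar\lambda-\frac1{\bar\lambda}\Bigr)\ <\ \frac{m^2}{40},
\end{equation}
where the last step uses $3-2\sqrt2<1/5$.

Write $\sum z_\mu=mj+t$ with integers $j$ and $0\leq t<m$. Since $\prod
z_\mu\geq1$ and $\bar\lambda<1$, we have $1\leq j\leq n-1$. The $z_\mu$ are
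not all equal, so Lemma \ref{lem:arith} applies. In its notation
$\sum1/z_\mu=(Q+mj-t)/j^2$, so $S=((mj+t)Q-t^2)/j^2$. The lemma gives
$$S\geq\frac m{j^2}\quad\text{if }t=0,\qquad
S\geq\frac{t(m-t)}{j(j+1)}\geq\frac{m-1}{j(j+1)}\quad\text{if }t>0 .$$
If $j\leq2$, then $S\geq(m-1)/6>m^2/40$, contradicting \eqref{eq:S}. So $j=3$,
$n=4$ and $m=3$. If $t=0$, then $S\geq1/3>9/40$, again a contradiction. If
$t>0$, then $S\geq1/6$ and $\bar\lambda\geq5/6$. But for such $\bar\lambda$
the middle term of \eqref{eq:S} is at most
$\frac98\cdot\frac2{15}=\frac3{20}<\frac16$.
\end{proof}

In the remaining case with $n\geq3$, the Prym variety is a surface. Let
$\Phi\colon D^b(\widehat P)\to D^b(P)$ be the Fourier-Mukai equivalence
\cite{Mu}. There is an isometry $\NS(\widehat P)\cong\NS(P)$, preserving ample
classes, such that $\Phi$ sends the Chern character $(a,\beta,b)$ to
$(b,-\beta,a)$. We identify the two groups by means of it.

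\begin{propn}\label{prop:triple}
If $(n,g_X,R)=(3,2,0)$, then $\cw_P$ is stable.
\end{propn}

\begin{proof}
Here $g=4$ and $N=d-3\geq4$. Write $\theta=\theta_P$ and $\rho=\rho_P$. By
Theorem \ref{th:bir}, $\rho$ is birational onto a curve $C\subset\widehat P$.
We have $\cw_P=\Phi(\rho_*L)$, so $C$ has class $\theta$.

Suppose that $\cw_P$ is not stable, and take a saturated stable subsheaf $F$
of maximal slope. It is locally free and destabilizing, so
$\eta\theta\leq(r/N)\theta^2<\theta^2$. Its slope is negative by Proposition
\ref{prop:key}. By maximality, every non-zero subsheaf of $F$ or of $\cw_P/F$
has negative slope. Thus neither sheaf has sections after twisting by any
$\beta\in\Pic^0(P)$. For general $\beta$ all cohomology of $\cw_P\otimes\beta$
vanishes, because $\rho_*L$ is a torsion sheaf. Hence $H^1(F\otimes\beta)=0$
for general $\beta$. So $\Phi^{-1}(F)$ is locally a complex of vector bundles
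in degrees $-1$ and $0$ with generically injective differential. It is
therefore a sheaf $U$, with $\ch(U)=(a,\eta,r)$ where $a=\ch_2(F)$. The
inclusion of $F$ corresponds to a non-zero map $U\to\rho_*L$.

A torsion sheaf $T$ with a non-zero map to $\rho_*L$ has $C$ in its support,
so $c_1(T)\theta\geq\theta^2$. Hence $a\geq1$. Bogomolov's inequality
\cite[Theorem 3.4.1]{HL} for $F$ and the Hodge index theorem give
$2ar\leq\eta^2\leq(r/N)^2\theta^2$. Therefore
$$\chi(\theta)=\theta^2/2\geq aN^2/r>a(N+1)\geq5a .$$
As $K(\theta)\subset P[3]$, the number $\chi(\theta)$ divides $9$. So $a=1$
and $\theta=3\Xi$ with $\Xi$ principal.

Let $T$ be the torsion subsheaf of $U$. Then $U/T=I\otimes H$, where $H$ is a
line bundle and $I$ is an ideal of finite colength $\delta$. Since $\Phi(U)$
is a sheaf and $R^2\Phi(T)=0$, we have $R^i\Phi(U/T)=0$ for $i>0$. By base
change, $\Phi(U/T)$ is a vector bundle of rank $h^0(U/T)=H^2/2-\delta>0$. In
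particular $H$ is effective, so $c_1(T)\theta\leq\eta\theta<\theta^2$.
Consequently $U\to\rho_*L$ factors through $U/T$, and the inclusion
$F\subset\cw_P$ factors through $\Phi(U/T)$. With $t=H\cdot\Xi>0$ we get
$$r\leq\frac{H^2}2-\delta\leq\frac{t^2}4-\delta,\qquad
t\leq\eta\cdot\Xi\leq\frac{6r}N<6 ,$$
and hence
\begin{equation}\label{eq:surf}
4\leq N\leq\frac{3t}2-\frac{6\delta}t .
\end{equation}
So $t\in\{3,4,5\}$, with $\delta=0$ if $t=3$ and $\delta\leq1$ if $t=4$. If
$t=5$, then $6r\geq5(r+1)$, so $r\geq5$ and again $\delta\leq1$.

The curve $C$ has arithmetic genus $10$ and geometric genus $4$, so its points
have multiplicity at most $4$. The non-zero map $\rho^*(I\otimes H)\to L$ thus
gives $d\geq3t-4\delta$. Since $d=N+3$, \eqref{eq:surf} yields
$\frac32t-3\leq\delta(4-6/t)$. This is false in each of the three cases.
\end{proof}

We turn to double coverings. Here the results of \S\ref{sec:two} leave very
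few possibilities for the class of a destabilizing subsheaf.

\begin{lemma}\label{lem:double}
Let $n=2$ and let $F\subset\cw_P$ be destabilizing. Then $R\leq2$, every
$z_\mu$ equals $1$ or $2$, at least one of them equals $1$, and $r>\max
z_\mu$.
\end{lemma}

\begin{proof}
Put $c=l-m=2-R/2$ and $t=\sum(z_\mu-1)\in{\mathbb Z}$. Since $\prod
z_\mu\geq1$, we have $t\geq0$, with equality only if all $z_\mu=1$. As $F$ is
destabilizing,
$$\frac{m+t}{2m}\leq\frac rN,\qquad\text{so}\qquad t<m\quad\text{and}\quad
\frac sr\leq\frac{m-t}{m+t}.$$
If $t=0$, then $\theta_P=2\eta$, so $R\leq2$ by \eqref{eq:prim}. Also
$2r\geq N\geq g\geq3$, so $r\geq2$, as required.

Suppose that $t\geq1$, so that $r>s$. We claim that $r\geq l$. For $c\leq0$
this is Lemma \ref{lem:large}. For $c=1,2$ we have $g=2m+c-1$ and
$$r\geq\frac{g(m+1)}{2m}=m+1+\frac{(c-1)(m+1)}{2m},$$
so the integer $r$ is at least $m+c=l$. In particular $r\geq g_X+1\geq3$.

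Apply Lemma \ref{lem:arith} with $j=1$, and put $\delta=2Q-t\geq0$. Then
$\eps=m-t+\delta$ and $\kappa=c+t-\delta$. Corollary \ref{cor:ineq}(2) gives
$$m+t+\delta\ \leq\ \frac{m+t}{m-t}\,\eps\ \leq\ m+c+\frac{c+t-\delta}8 ,$$
that is, $7t+9\delta\leq9c$. Hence $c\geq1$, which means $R\leq2$. As
$c\leq2$, we also get $t\leq2$ and $Q\leq1+t/9$.

If $t=1$, then $e^2/(e+1)\leq10/9$. So $e=1$, and the one $z_\mu$ different
from $1$ equals $2$. If $t=2$, then $\max(e,2)^2/(e+2)\leq11/9$, so $e=2$. The
two $z_\mu$ different from $1$ have sum $4$, and their product is a positive
integer $p\leq4$. Since $Q=4/p\leq11/9$, we have $p=4$, and both equal $2$.
Finally $t<m$ shows that some $z_\mu$ equals $1$.
\end{proof}

\begin{propn}\label{prop:double}
Let $n=2$ and let $F\subset\cw_P$ be a saturated destabilizing subsheaf of
rank $r$. Then $\pi$ is exceptional and, with $\nu\colon Y\to Z$ as in Theorem
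\ref{th:bir}, the bundle $\nu_*L$ contains a line bundle $M$ with
$\chi(M)\geq r$.
\end{propn}

\begin{proof}
By Lemma \ref{lem:double}, $\theta_P=2\Xi$ with $\Xi$ principal, and
$2-\phi_\Xi^{-1}\phi_\eta$ is a non-zero symmetric idempotent endomorphism of
$P$. Its image $B$ is a direct factor of $(P,\Xi)$, of dimension $b$ with
$0<b<g$. So $\Xi_B=\Xi|_B$ is principal, and
$$\eta|_B=\Xi_B,\qquad\theta_B=2\Xi_B .$$

\smallskip
1) \emph{The base divisor of $V_\alpha$ does not move.} Let $G$ be the largest
effective divisor on $Y\times P$ along which the evaluation map $p_2^*F\to
p_1^*L\otimes\cp$ vanishes. Let $\zeta\in\NS(P)$ be the class of its fibre
$G_y$ over a general $y\in Y$. For general $y_1,\dots,y_r$ the determinant of
$F\to\bigoplus\cp_{y_i}$ is non-zero and vanishes along $\sum G_{y_i}$. So
$\zeta$ and $\eta-r\zeta$ are effective. As $r>\max z_\mu$, the eigenvalues of
$2\zeta$ lie in $[0,1)$. By \eqref{eq:int}, applied to $\zeta$, they all
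vanish. Thus $\zeta=0$ and $G=G_0\times P$ for a divisor $G_0$ on $Y$.

Put $L'=L(-G_0)$. The zeros of $p_2^*F\to p_1^*L'\otimes\cp$ have codimension
at least $2$, so they do not dominate $P$. Hence $V_\alpha\subset
H^0(L'\otimes\alpha)$ has no base points for general $\alpha\in P$.

\smallskip
2) \emph{Dependent sets of points.} The locus where $\cw_P/F$ is not locally
free meets a general translate $\beta+B$ in codimension at least $2$. Fix such
a translate, on which the conclusion of 1) holds generically, and identify it
with $B$. Then $F$ induces a subsheaf $F_B$ of the Picard bundle of
$L\otimes\beta$ on $B$, of rank $r$ and with $c_1(F_B)=-\Xi_B$.

Apply Lemma \ref{lem:wron} to $F_B$, with $h=r\geq2$ and all $a_i=1$. All
eigenvalues are now $1/2$. So the divisor $D\subset Y^r\times B$ has class
$\Gamma+H$, where
$$\Gamma=s\sum_i\sigma_i-\sum_{\mu\leq b}|u_\mu|^2+\sum_{\mu>b}|u_\mu|^2,
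\qquad H=\frac12\sum_{\mu\leq b}|\psi_\mu-2u_\mu|^2 .$$
Since $\Xi_B$ is principal, the direct image of $\co(D)$ on $Y^r$ is a line
bundle and the higher direct images vanish. By Grothendieck-Riemann-Roch its
first Chern class is the integral of $(\Gamma+H)^{b+1}/(b+1)!$ along $B$. This
equals $\Gamma$, because $H^{b+1}=0$ and $\int_BH^b=b!$. The equation of $D$
gives a non-zero section of this line bundle, which vanishes exactly at the
points $y\in Y^r$ with $\{y\}\times B\subset D$.

The component of $\Gamma$ in $H^1\otimes H^1$ of the first two factors is
$$-\sum_{\mu\leq b}(\omega^1_\mu,\omega^2_\mu)+
\sum_{\mu>b}(\omega^1_\mu,\omega^2_\mu).$$
By \eqref{eq:classes}, this is not a multiple of the corresponding component
of $\Delta_{12}$. So the divisor of our section has a component $E$ which is
not a diagonal and which dominates each factor $Y$. At a general point of $E$
the coordinates $y_i$ are distinct and avoid any prescribed finite subset of
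$Y$, and the map $F_B\to\bigoplus_{i=1}^r\cp_{y_i}$ has rank less than $r$.

\smallskip
3) \emph{The minimal dependent sets are fibres of a double covering.} At such
a point, choose a minimal set $S$ of indices for which $F_B\to\bigoplus_{i\in
S}\cp_{y_i}$ has rank less than $|S|$. By 1), $|S|\geq2$. Let $F'\neq0$ be the
kernel of this map and $I$ its image. By minimality, for each $j\in S$ the
projection $I\to\bigoplus_{i\in S\setminus\{j\}}\cp_{y_i}$ is generically an
isomorphism. Taking determinants, we see that $\xi=-c_1(I)$ is effective. On
the other hand $\eta'=-c_1(F')$ is ample by Proposition \ref{prop:key}, and
$\eta'+\xi=\Xi_B$. Thus
$$b!=\Xi_B^b\geq\eta'^{\,b}+b\,\eta'^{\,b-1}\xi\geq b!+b\,\eta'^{\,b-1}\xi ,$$
and so $\xi=0$. The determinants are therefore isomorphisms
$$\det I\cong\bigotimes_{i\in S\setminus\{j\}}\cp_{y_i}\qquad(j\in S).$$
It follows that the points $y_j$ with $j\in S$ have the same image under
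$\rho_B$.

Since these points can be chosen outside any finite set, $\rho_B$ is not
birational onto its image. Let $\nu\colon Y\to Z$ be the covering it induces.
As $\theta_B=2\Xi_B$, Lemma \ref{lem:div} shows that $\deg\nu=2$ and that
$\nu^*$ is an isomorphism from $J(Z)$ onto $B$. For a general point of $E$ the
set $\{y_j: j\in S\}$ is a fibre of $\nu$. So infinitely many fibres of $\nu$
impose only one condition on $V_\alpha$, for all $\alpha\in\beta+B$ at which
$F$ is a subbundle.

\smallskip
4) \emph{Conclusion.} For general $\alpha\in\beta+B$, the morphism defined by
the base point free system $V_\alpha$ factors through $\nu$. Hence
$L'\otimes\alpha\cong\nu^*M_\alpha$ for a line bundle $M_\alpha$ on $Z$ with
$h^0(M_\alpha)\geq r$. The covering $\nu$ does not depend on $\beta$, so this
holds on a dense subset of $P$. Any two points of that subset differ by an
element of $\nu^*J(Z)=B$. Thus $P=B$, and $\pi$ is exceptional by Theorem
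\ref{th:bir}.

We can now write $L'=\nu^*M$. As $\nu^*$ is injective,
$M_\alpha=M\otimes\alpha$ under the identification $P=J(Z)$. So a general line
bundle of degree $\deg M$ on $Z$ has at least $r$ independent sections, which
means that $\chi(M)\geq r$. The inclusion $\nu^*M\subset L$ gives
$M\subset\nu_*L$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{th:main}
Let $\pi\colon Y\to X$ be a covering of degree $n\geq2$ with $g_X\geq2$, and
let $L$ be any line bundle on $Y$ of degree $d>2g-2$.
\begin{enumerate}
\item If $\pi$ is not exceptional, then $\cw_P$ is $\theta_P$-stable.
\item If $\pi$ is exceptional, let $\nu\colon Y\to Z$ be the double covering
with $P=\nu^*J(Z)$. Then $\cw_P$ is stable (resp.\ semistable) if and only if
$\nu_*L$ is. This fails exactly when $L\cong(\nu^*M)(G)$ for a line bundle $M$
on $Z$ and an effective divisor $G$ with $\deg G\leq2-R/2$ (resp.\ $\deg
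G<2-R/2$).
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{prop:high}, \ref{prop:triple} and
\ref{prop:double}.

In (2) the bundle $\nu_*L$ has rank $2$ and Euler characteristic $N$. It fails
to be stable (resp.\ semistable) exactly when it contains a line bundle $M$
with $2\chi(M)\geq N$ (resp.\ $>N$). Suppose that $\cw_P$ is not stable
(resp.\ not semistable). Then it has a saturated destabilizing subsheaf with
$\bar\lambda\leq r/N$ (resp.\ $<r/N$). By Lemma \ref{lem:double} we have
$\bar\lambda\geq1/2$, so Proposition \ref{prop:double} provides such an $M$.

Conversely, let $M$ be given. Then $\chi(M)\geq g/2\geq m=g_Z$, so $\deg
M>2g_Z-2$. By the projection formula, $\cw_P$ is the Picard bundle of $\nu_*L$
on $J(Z)$. It contains the Picard bundle of $M$, which has rank $\chi(M)$ and
first Chern class $-\Theta_Z=-\theta_P/2$. This rank is less than $N$, since
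otherwise $-\theta_P/2$ would be effective. As $1/2\leq\chi(M)/N$ (resp.\
$1/2<\chi(M)/N$), the bundle $\cw_P$ is not stable (resp.\ not semistable).

Finally, by adjunction an inclusion $M\subset\nu_*L$ amounts to an isomorphism
$L\cong(\nu^*M)(G)$ with $G$ effective. In that case
$$2\chi(M)-N=g+1-2m-\deg G=2-R/2-\deg G .\qedhere$$
\end{proof}

\begin{rem}\label{rem:split}
If $\pi$ is exceptional and $L=\nu^*M$, then $\nu_*L=M\otimes\nu_*\co_Y$ is a
sum of two line bundles. So $\cw_P$ is decomposable, and hence not simple, in
arbitrarily large degree. Proposition 2.5, Remark 2.6 and Theorem 2.9 of
\cite{BGP} (arXiv version) therefore need a restriction on $L$ for these
coverings. For $R=2$ the same examples are unstable and have $m=g/2$. Thus the
constant $9/17$ in Theorem \ref{th:sub} cannot be replaced by one smaller than
$1/2$.
\end{rem}

\begin{rem}\label{rem:sharp}
Theorem \ref{th:main}(1) is false for $d=2g-2$. Let $\pi$ be a non-cyclic
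\'etale triple covering of a curve of genus $2$. Then $\theta_P=3\Xi$ with
$\Xi$ principal \cite{LO}. Take a line bundle $H$ of class $\Xi$ on $\widehat
P$ and put $L=\rho_P^*H$, which has degree $6=2g-2$. The group
$H^1(L\otimes\alpha)$ is non-zero for at most one $\alpha\in P$. So the Picard
sheaf $R^0\Phi(\rho_{P*}L)$ is torsion-free of rank $3$, with first Chern
class $-3\Xi$. The non-zero map $H\to\rho_{P*}L$ embeds in it the line bundle
$\Phi(H)$, which has class $-\Xi$ and hence the same slope.
\end{rem}

\section{Spectral coverings and moduli spaces}\label{sec:four}

Let $\cm_\xi$ be the moduli space of stable bundles on $X$ of rank $n\geq2$
and determinant $\xi$, where $\deg\xi$ is prime to $n$. Its Picard bundle
$\cw_\xi$ is stable for $\deg\xi>2n(g_X-1)$ by \cite{BBGN}. Theorem
\ref{th:main} shows that, in a smaller range of degrees, stability survives
pull-back to the Prym variety of every smooth spectral curve.

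A smooth spectral curve $\pi\colon Y\to X$ of degree $n$ in the total space of
$K_X$ has genus $g=n^2(g_X-1)+1$. The line bundles $L$ on it with
$\det\pi_*L\cong\xi$ have degree $\deg\xi+n(n-1)(g_X-1)$ and form a translate
$P'$ of the Prym variety. Direct image defines a morphism $f\colon
T'\to\cm_\xi$ on the open subset $T'\subset P'$ where $\pi_*L$ is stable (see
\cite{BNR}).

\begin{cor}
If $\deg\xi>n(n+1)(g_X-1)$, then for every smooth spectral curve the bundle
$f^*\cw_\xi$ extends to a $\theta_P$-stable vector bundle on $P'$.
\end{cor}

\begin{proof}
Choose $L\in P'$ and use it to identify $P'$ with $P$. The hypothesis says
that $\deg L>2g-2$. As in \cite[\S3]{BGP}, the universal property of $\cm_\xi$
and base change show that $f^*\cw_\xi$ is the tensor product of $\cw_P|_{T'}$
with a line bundle. This line bundle extends to $P$. Since
$R=2n(n-1)(g_X-1)\geq4$, the covering is not exceptional, and Theorem
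\ref{th:main}(1) applies.
\end{proof}

\end{document}
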